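\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\ff}{\mathbb F}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[GIB via first order deformations]
{Good index behaviour of $\theta$-representations via first order deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

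\begin{abstract}
De Graaf and Yakimova determined which $\theta$-representations of positive rank
have good index behaviour (GIB), for inner automorphisms of $\gt{gl}_n$ and for
the exceptional Lie algebras. We give a short proof of their classification for
$\gt{gl}_n$. It covers all orders, involutions included, and needs no computer.
GIB is read off from the congruence $[x,y]\equiv0\pmod{t^2}$, where $x$ is a first
order deformation of an element of $\g_1$. In the exceptional types we shorten the
two cases that were settled by hand, but we do not replace the machine computation
that settles the rest.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\ff$ of characteristic zero. Suppose
that an algebraic group $Q$ with Lie algebra $\gt q$ acts linearly on a space $V$.
The {\it index} $\ind(\gt q,V^*)$ is the smallest codimension of a $Q$-orbit in $V$.
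The stabiliser of a point $v\in V$ acts on the normal space $V/\gt q{\cdot}v$, and
Vinberg's inequality \cite[1.6]{Pan} states that
\begin{equation}\label{vin}
\ind(\gt q,V^*)\le\ind(\gt q_v,(V/\gt q{\cdot}v)^*).
\end{equation}
In the terminology of Panyushev and Yakimova \cite{PY}, the representation has
{\it good index behaviour} (GIB) if equality holds for every $v$.

For the adjoint representation of a reductive group, GIB is Elashvili's conjecture,
now a theorem \cite{Y,dG,CM}. It is natural to ask the same question about
Vinberg's $\theta$-representations \cite{V}. An automorphism $\theta$ of order $m$
of a reductive Lie algebra gives a grading
$\g=\bigoplus_{i\in\mathbb Z/m\mathbb Z}\g_i$, and the connected group $G_0$ with
Lie algebra $\g_0$ acts on $\g_1$. The index of this action is its {\it rank} $r$,
the dimension of a Cartan subspace \cite[Theorem~5]{V}. Involutions were studied
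in \cite{PY}, and there GIB often fails.

De Graaf and Yakimova \cite{dGY} classified the $\theta$-representations of positive
rank with GIB in two settings: inner automorphisms of $\gt{gl}_n$, and automorphisms
of the exceptional Lie algebras. An inner automorphism of $\gt{gl}_n$ of order $m$
is conjugation by a matrix with eigenvalues $1,\zeta,\dots,\zeta^{m-1}$, where
$\zeta$ is a primitive $m$-th root of unity. Let $\hat r=(r_0,\dots,r_{m-1})$ be the
vector of their multiplicities. Then $r=\min r_i$ by \cite[\S3]{V}.

\begin{thm}[\cite{dGY}; \cite{PY} for $m=2$]\label{main}
Let $m\ge2$ and $r>0$. The pair $(G_0,\g_1)$ has GIB if and only if one of the
following holds after a cyclic permutation of $\hat r$:
\begin{itemize}
\item[\sf(i)] $r_0=1$, and no three consecutive entries of $\hat r$ all exceed $1$;
\item[\sf(ii)] $\hat r=(2,a)$ or $\hat r=(2,2,a)$, with $a\ge2$;
\item[\sf(iii)] $\hat r=(3,3)$.
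\end{itemize}
\end{thm}

The proof in \cite{dGY} reduces to nilpotent elements, passes through a series of
rank zero representations whose orbits are examined by cases, and checks the vectors
$(2,2,2)$, $(2,2,3)$, $(2,2,4)$ on a computer. The involutions are quoted
from \cite{PY}. We know of no other proof.

The proof below takes from the literature only (\ref{vin}) and the value of $r$.
To show that GIB holds at $e\in\g_1$, we deform $e$ to $x=e+t\dot x$ and count the
solutions of $[x,y]\equiv0\pmod{t^2}$. In rank one this comes down to comparing
orders in $t$. When all $r_i$ are equal, we choose $x$ monomial, and the count can be
read from cyclic words in two letters. To show that GIB fails, we write down $r+1$
invariants on a normal space, using one element for each of $m=2$, $m=3$, $m\ge4$.

The exceptional half of the classification is {\it not} reproved here.
In \cite{dGY} it is the outcome of a computer calculation, supplemented by separate
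arguments for two gradings of $\mathbf E_8$. Section~\ref{sec-ex} replaces those
arguments by a single short one. For all other exceptional gradings we have no
substitute for the calculation.

Several ideas come from earlier work. The congruence describes the pencil
$\ad(e+t\dot x)$ near $t=0$, and such pencils are the subject of the theory of
Jordan--Kronecker invariants \cite{BZ,BIK}. For $m=1$ our monomial deformation is
essentially the linear function used in \cite{Y}. Cutting $\hat r$ at its entries $1$
and discarding Jordan blocks of size one are devices of \cite{dGY}. The elements in
Examples~\ref{ex4} and \ref{ex3} and in Section~\ref{sec-ex} are taken or adapted
from that paper. Example~\ref{ex2} and Section~\ref{sec-ex} follow the method of
even elements of height four from \cite{PY}.

\section{A reformulation of the GIB property}

For $e\in\g_1$ let $\g_{i,e}$ be the centraliser of $e$ in $\g_i$, and put
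$N_e=\g_1/[\g_0,e]$. A non-degenerate invariant form on $\g$, preserved by $\theta$,
identifies $N_e^*$ with $\g_{-1,e}$. Let $c(e)$ be the smallest codimension of a
$G_{0,e}$-orbit in $N_e$. By (\ref{vin}) we have $c(e)\ge r$, so GIB means that
$c(e)\le r$ for all $e$.

Set $\OO=\ff[[t]]$. For a vector or matrix $y$ over $\OO$ we write
$y=y^\circ+t\dot y+\cdots$, and $\ord y$ is its order of vanishing at $t=0$.
{\it The sign $\equiv$ always denotes congruence modulo $t^2$.}

A {\it lift} of $e$ is an element $x=e+t\dot x$ with $\dot x\in\g_1$. It is
{\it generic} if $\dot x$ lies in a suitable dense open subset, which may depend
on $e$. For $j=0,-1$ put
$$
s_j(x)=\dim\{\,y^\circ\mid y\in\g_j\otimes\OO,\ [x,y]\equiv0\,\}.
$$
Terms of higher order in $x$ would not affect these numbers.

\begin{lm}\label{lift}
For every lift $x$ of $e$ we have $c(e)\le s_{-1}(x)$, with equality for generic $x$.
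Moreover, $s_0(x)-s_{-1}(x)=\dim\g_0-\dim\g_1$.
\end{lm}
\begin{proof}
Consider the map $\g_{0,e}\to N_e$, $a\mapsto[a,\dot x]$. The minimum over $\dot x$
of the dimension of its cokernel is $c(e)$, and it is attained generically.
The congruence $[x,y]\equiv0$ can be solved with a given $y^\circ$ if and only if
$y^\circ\in\g_{j,e}$ and $[\dot x,y^\circ]\in[e,\g_j]$. For $j=0$ this says that
$y^\circ$ is in the kernel of our map. For $j=-1$ it says that $y^\circ\in N_e^*$
annihilates the image, because $[e,\g_{-1}]$ is the orthogonal complement of
$\g_{0,e}$ in $\g_0$. Finally, $\dim\g_{0,e}-\dim N_e=\dim\g_0-\dim\g_1$.
\end{proof}

For lower bounds we use the fact that $c(e)\ge d$ whenever some quotient module of
$N_e$ carries $d$ algebraically independent $\g_{0,e}$-invariant polynomials.

\section{Preliminaries on inner automorphisms in type A}

Let $\g=\gt{gl}(\VV)$, where $\VV=\bigoplus_{i\in\mathbb Z/m\mathbb Z}V_i$ and
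$\dim V_i=r_i$. We allow $m=1$. An element of $\g_1$ is a family of maps
$x_i\colon V_i\to V_{i+1}$, and an element of $\g_{-1}$ is a family
$y_i\colon V_{i+1}\to V_i$. The congruence $[x,y]\equiv0$ becomes
\begin{equation}\label{sys}
x_{i-1}y_{i-1}\equiv y_ix_i\qquad(i\in\mathbb Z/m\mathbb Z).
\end{equation}
Transposing all the maps gives the same system with the cyclic order reversed.

\begin{lm}\label{red}
Let $e\in\g_1$.
\begin{itemize}
\item[\sf(i)] If $e=e'\oplus e''$ for a graded decomposition $\VV=\VV'\oplus\VV''$,
and $e'$, $e''$ have no common eigenvalue, then $c(e)=c(e')+c(e'')$.
\item[\sf(ii)] Suppose that $m\ge2$ and $e_i$ is invertible. Identify $V_i$ with
$V_{i+1}$ by means of $e_i$, and let $\bar e$ be the resulting element for the
vector $\hat r$ with $r_i$ deleted. Then $c(e)=c(\bar e)$.
\end{itemize}
\end{lm}
\begin{proof}
In (i), $\ad e$ is invertible on the off-diagonal blocks, so that
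$\g_{0,e}$ and $N_e$ split as direct sums. In (ii), any lift can be brought to a form
with $x_i=1$ by a change of basis over $\OO$ that is trivial modulo $t$.
The two congruences containing $y_i$ then determine it, and what remains of them is
$x_{i-1}y_{i-1}\equiv y_{i+1}x_{i+1}$. This is the system (\ref{sys}) for a lift
of $\bar e$, and every lift of $\bar e$ occurs.
\end{proof}

In particular, if GIB holds for a vector with two equal neighbouring entries,
then it still holds after one of them is deleted.

A nilpotent $e\in\g_1$ has a Jordan basis consisting of homogeneous vectors. We call
its Jordan blocks {\it strings}. The string $[i,j]$ has a basis $b_i,\dots,b_j$ with
$b_k\in V_k$, $eb_k=b_{k+1}$ for $k<j$, and $eb_j=0$. A map between strings that
commutes with $e$ is specified by the image of the first vector.

\section{GIB for inner automorphisms in type A}

\subsection{Rank one}
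We first treat a segment $(1,a,b,1)$ of $\hat r$.

\begin{lm}\label{chain}
Let $a,b\ge1$, and let
$\OO\xrightarrow{\,v\,}\OO^a\xrightarrow{\,x\,}\OO^b\xrightarrow{\,\phi\,}\OO$
be generic lifts of arbitrary maps $v^\circ$, $x^\circ$, $\phi^\circ$. Suppose that maps
$\psi,y,u$ in the opposite direction satisfy
\begin{equation}\label{four}
\psi v\equiv0,\qquad v\psi\equiv yx,\qquad xy\equiv u\phi,\qquad \phi u\equiv0.
\end{equation}
Then $\psi^\circ$, $y^\circ$ and $u^\circ$ vanish.
\end{lm}
\begin{proof}
Put $X=t^{-\ord x}x$ and $g=\phi Xv\in\OO$. Since $Xyx=xyX$, the two middle
congruences give
\begin{equation}\label{key}
(Xv)\psi\equiv u(\phi X).
\end{equation}
Multiplying by $v$ on the right, or by $\phi$ on the left, we get
$$
\ord u+\ord g\ge2+\ord v,\qquad \ord\psi+\ord g\ge2+\ord\phi.
$$
As the lifts are generic, each of $v$, $\phi$, $Xv$, $\phi X$ has order at most $1$,
and $\ord g\le1+\ord(Xv)\le2$. If $v^\circ$ and $\phi^\circ$ are both non-zero, then
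also $\phi^\circ\dot xv^\circ\ne0$ and $\ord g\le1$.

By transposition we may assume that $\ord v\le\ord\phi$. Then
$\ord g\le1+\ord\phi$, so $\psi^\circ=0$. If $\ord(Xv)=0$, then $\ord g\le1$, and
$u^\circ=0$ follows. Otherwise (\ref{key}) gives $u(\phi X)\equiv0$, and again
$u^\circ=0$.

Now $x^\circ y^\circ=0$ and $y^\circ x^\circ=0$, so $y^\circ$ is a map from
$C=\coker x^\circ$ to $K=\ker x^\circ$. Suppose that it is non-zero. The map
$w\colon K\to C$ induced by $\dot x$ is generic. The last paragraph has a symmetric
conclusion, so we may transpose again and assume that $w$ is onto.
The coefficients of $t$ in (\ref{four}) give
$$
\dot\psi v^\circ=0,\qquad y^\circ w=v^\circ\dot\psi|_K,\qquad
wy^\circ=\bar u\phi^\circ,
$$
where $\bar u$ is the class of $\dot u$ in $C$. By the first two identities,
$v^\circ\in K\setminus\{0\}$ and $y^\circ=v^\circ\chi$, where $0\ne\chi\in C^*$ and
$\chi(wv^\circ)=0$. Since $wv^\circ\ne0$ for generic $w$, the third identity shows
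that $\phi^\circ$ is a non-zero multiple of $\chi$. Hence
$\phi^\circ\dot xv^\circ=0$, a contradiction.
\end{proof}

\begin{prop}\label{rank1}
The vectors in Theorem~\ref{main}{\sf(i)} have GIB.
\end{prop}
\begin{proof}
By Lemma~\ref{red}(ii) we are free to repeat entries, so we may assume that
$\hat r=(1,a_1,b_1,\dots,1,a_k,b_k)$. Let $x$ be a generic lift of any $e\in\g_1$.
For a solution $y$ of (\ref{sys}), the class $\tau(y)=\tr(x_iy_i)\in\OO/(t^2)$ does
not depend on $i$. If $\tau(y)=0$, then (\ref{sys}) falls into $k$ systems of the
form (\ref{four}), and $y^\circ=0$. The values of $\tau$ form an ideal in
$\OO/(t^2)$, generated by some $\tau(y_*)$. Thus every $y^\circ$ is a multiple of
$y_*^\circ$, and $c(e)\le1$.
\end{proof}

\subsection{Equal multiplicities}
Let $\hat r=(d,\dots,d)$, and let $e$ be nilpotent. Fix a homogeneous Jordan basis
and call the last vector of each string {\it marked}. Since
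$\dim\ker e_i=\dim\coker e_i$, as many strings end in $V_i$ as begin in $V_{i+1}$.
Joining ends to beginnings, we obtain a permutation $\sigma$ of the basis that raises
degrees by one and agrees with $e$ on the unmarked vectors. Each cycle of $\sigma$
contains a marked vector.

Define a lift by $xb=\gamma_b\,\sigma b$, where $\gamma_b=1$ for unmarked $b$ and
$\gamma_b=\lambda_bt$ for marked $b$, with generic $\lambda_b\in\ff^\times$. Here
$\dim\g_0=\dim\g_1$, so $c(e)\le s_0(x)$ by Lemma~\ref{lift}. A matrix $z$ of degree
zero satisfies $[x,z]\equiv0$ if and only if
$$
\gamma_b\,z_{b,b'}\equiv\gamma_{b'}\,z_{\sigma b,\sigma b'}
$$
for all pairs $(b,b')$ of basis vectors of equal degree. This system splits according
to the $\sigma$-orbits $\Omega$ of such pairs, and $s_0(x)=\sum s_\Omega$. Call
$\Omega$ {\it mixed} if $b$ and $b'$ lie in different cycles of $\sigma$.

Go once around $\Omega$. At the step $(b,b')$ write $L$ if $b$ is marked, and then
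write $R$ if $b'$ is marked. The result is a cyclic word containing both letters.
A {\it long run} is a maximal block of at least two equal letters.

\begin{lm}\label{word}
If one of the two letters has at most one long run, then $s_\Omega\le1$.
If one of them has no long run and $\Omega$ is mixed, then $s_\Omega=0$.
\end{lm}
\begin{proof}
A step without letters equates two unknowns. A step $LR$ reads
$\lambda tz\equiv\lambda'tz'$, and the new unknown $\lambda tz$ splits it into a step
$L$ and a step $R$. A step $L$ expresses the next unknown as a multiple of the
previous one, and a step $R$ does the opposite.

Write the word as $L^{p_1}R^{q_1}\cdots L^{p_h}R^{q_h}$, and let $z_j$ be the unknown
preceding $L^{p_j}$. All unknowns are fixed multiples of the $z_j$, and
$$
t^{p_j}z_j\equiv\mu_jt^{q_j}z_{j+1}\qquad(j\in\mathbb Z/h\mathbb Z).
$$
Here $\mu_j$ is the product of the $\lambda$'s along $R^{q_j}$ divided by their
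product along $L^{p_j}$. If $p_j=1$, then $z_j^\circ=\mu_jz_{j+1}^\circ$ or
$z_j^\circ=0$, according as $q_j=1$ or $q_j>1$. So if at most one $p_j$ exceeds $1$,
one of the $z_j^\circ$ determines the others. If all $p_j=1$, a non-zero solution
requires $\prod\mu_j=1$, and this fails for generic $\lambda$ when $\Omega$ is mixed.
The argument for $R$ is symmetric.
\end{proof}

\begin{prop}\label{equal}
The vectors $(d)$, $(2,2,2)$ and $(3,3)$ have GIB.
\end{prop}
\begin{proof}
First let $e$ be nilpotent. We choose $\sigma$ so that $\sum s_\Omega\le d$.
Call a step {\it single} if it writes exactly one letter. A long run of $L$ begins
with a single $L$, and a long run of $R$ ends with a single $R$. In particular, an
orbit of pairs $(b,b)$ contributes at most $1$.

{\bf 1.} Let $m=1$, and make each string a cycle. For strings of lengths $p$ and $q$,
the letter $L$ is written at every $p$-th step and $R$ at every $q$-th step.
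So $RR$ does not occur if $p\le q$, and $LL$ does not occur if $p\ge q$.
Mixed orbits therefore contribute $0$, and a string of length $p$ gives $p$ orbits,
each contributing at most $1$.

In the other two cases take $\sigma$ with as few cycles as possible. Marked vectors
of equal degree then lie in the same cycle, since otherwise exchanging their images
would merge two cycles.

{\bf 2.} Let $\hat r=(2,2,2)$. If there are two cycles, a mixed orbit has three
steps, none of which writes two letters. Its word cannot contain both $LL$ and $RR$,
so it contributes $0$. The other two orbits consist of pairs $(b,b)$.

If there is one cycle, we need only consider the orbit of pairs $(b,\sigma^3b)$. It
has six steps, and the step opposite to a single $L$ is a single $R$. Thus two single
$L$'s are at distance $1$ or $2$. In the first case they lie in the same run.
In the second, the later one is immediately followed by a single $R$.
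Hence $L$ has at most one long run.

{\bf 3.} Let $\hat r=(3,3)$. There are at most two cycles. If there are two, they
have lengths $2$ and $4$, and their marked vectors lie in different degrees.
In a mixed orbit the short cycle writes its letter at every second step, and the long
cycle writes only at the remaining steps. The latter's letter has no long run, so the
contribution is $0$. The other three orbits have at most two letters $L$ each, and
each contributes at most $1$.

If there is one cycle, there are three orbits. Suppose that one of them contributes
more than $1$, so that both letters have at least two long runs. It consists of pairs
$(b,\sigma^{\pm2}b)$, and $\sigma^{\pm2}$ permutes the three vectors of each degree
cyclically. So each degree gives at most one single $L$ and at most one single $R$.
The long runs therefore use two single $L$'s, two single $R$'s and two steps $LR$,
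and the six steps must be
$$
L,\ LR,\ R,\ L,\ LR,\ R.
$$
Thus the strings have lengths $1,1,2,2$. For this $e$ take instead $\sigma$ with three
cycles of length $2$. A word written in two steps cannot contain both $LL$ and $RR$.
So only the three orbits of pairs $(b,b)$ contribute.

For arbitrary $e$, split $\VV$ into the generalised eigenspaces of $e^m$ and apply
Lemma~\ref{red}(i). For a non-zero eigenvalue, Lemma~\ref{red}(ii) reduces us to
$m=1$, where subtracting a scalar makes $e$ nilpotent. The nilpotent summand again
has equal multiplicities. Of the smaller vectors that can occur for it, $(1,1)$ and
$(1,1,1)$ are covered by Proposition~\ref{rank1}. The nilpotent elements for $(2,2)$
reduce to those for $(2,2,2)$ by Lemma~\ref{red}(ii).
\end{proof}

\subsection{Rank two}

\begin{prop}\label{rank2}
The vectors $(2,2,a)$ and $(2,a)$ have GIB for all $a\ge2$.
\end{prop}
\begin{proof}
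By Lemma~\ref{red}(ii) it is enough to treat $(2,2,a)$. Proposition~\ref{equal} gives
the case $a=2$, and hence also the vector $(2,2)$. We use induction on $a$. Write a
lift of $e$ as
$V_0\xrightarrow{\,x\,}V_1\xrightarrow{\,p\,}V_2\xrightarrow{\,q\,}V_0$.
Then (\ref{sys}) reads
$$
qy_2\equiv y_0x,\qquad xy_0\equiv y_1p,\qquad py_1\equiv y_2q.
$$
For a generic lift, $\dot p$ embeds $\ker p^\circ$ into $\coker p^\circ$, because
$\dim V_2\ge\dim V_1$. The dual statement holds for $q$. Consequently,
\begin{equation}\label{inj}
p\eta\equiv0\ \Longrightarrow\ \eta^\circ=0,\ p^\circ\dot\eta=0;
\qquad\qquad \eta q\equiv0\ \Longrightarrow\ \eta^\circ=0.
\end{equation}

Let $a\ge3$, and suppose first that $\ker q^\circ\not\subset\im p^\circ$. Write
$V_2=V_2'\oplus\ff b$ with $\im p^\circ\subset V_2'$ and $q^\circ b=0$. Take a generic
lift for $(V_0,V_1,V_2')$ and extend it by $qb=0$. The system splits into the one for
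$(2,2,a-1)$ and the congruences $p(y_1b)\equiv0$ and $(b^*y_2)q\equiv0$, where $b^*$
is the coordinate along $b$. By (\ref{inj}) and induction, $c(e)\le2$.

Now let $\ker q^\circ\subset\im p^\circ$, and take a generic lift. The ranks of
$p^\circ$ and $q^\circ$ add up to at least $3$. After transposing, we may assume that
$q^\circ$ is onto. Let $q'$ be a right inverse of $q$ over $\OO$, and put $z=y_1q'$.
Then $y_2\equiv pz$ and $p(y_1-zq)\equiv0$. By (\ref{inj}), $y_1\equiv zq+t\eta$ for a
constant $\eta$ with $p^\circ\eta=0$. Thus $y^\circ$ is determined by
$(y_0^\circ,z^\circ)$. With $X=qp$ and $\nu=\eta p^\circ$, the other two congruences
become
$$
Xz\equiv y_0x,\qquad xy_0\equiv zX+t\nu.
$$
Modulo $t^2$, the pair $(x,X)$ is a generic lift for the vector $(2,2)$, and for
$\nu=0$ this is its system (\ref{sys}). So it suffices to remove $\nu$ without
changing $y_0^\circ$ and $z^\circ$.

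If $p^\circ$ is injective, then $\nu=0$. Otherwise $K=\ker p^\circ$ is a line,
$\im p^\circ=\ker q^\circ$, and $X^\circ=0$. Moreover, $\nu$ is a multiple of a fixed
map $\nu_0$ with kernel and image $K$.

If $\im x^\circ=K$, write $\nu=x^\circ\nu'$ with $\nu'K=0$ and replace $y_0$ by
$y_0-t\nu'$. This removes $\nu$ and does not disturb the first congruence.
If $\im x^\circ\ne K$, then the lowest non-zero coefficient $\xi$ of $x$ satisfies
$\nu_0\xi\ne0$, so $\tr(\nu_0\xi\dot X)\ne0$ by genericity. Compare the coefficients
of $t^{2+\ord x}$ in the identity
$$
\tr\bigl((xy_0-zX)\,xX\bigr)=\tr\bigl((y_0x-Xz)\,Xx\bigr).
$$
We get $\tr(\nu\xi\dot X)=0$, and hence $\nu=0$.
\end{proof}

\subsection{Elements at which GIB fails}
Let $e$ be nilpotent. Write $\VV=\bigoplus E_Z\otimes Z$, where $Z$ runs over the
distinct strings and the $E_Z$ are multiplicity spaces. Then
$\g_{0,e}=\bigoplus\gt{gl}(E_Z)\oplus\gt n$, where $\gt n$ is spanned by the
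non-invertible maps of degree $0$ between strings that commute with $e$.

Call a non-zero map $y\colon Z\to Z'$ of degree $-1$ commuting with $e$ an
{\it arrow} if its products with $\gt n$ vanish on both sides. For a linearly
independent set of arrows, the sum of the spaces $\Hom(E_Z,E_{Z'})\otimes y$ is a
submodule of $\g_{-1,e}$ killed by $\gt n$. Its dual is a quotient of $N_e$. This
quotient is the space of representations of a quiver with vertex spaces $E_Z$, and
$\g_{0,e}$ acts on it through $\bigoplus\gt{gl}(E_Z)$. Traces along oriented cycles
are invariants, and cycles with no common arrows give algebraically independent ones.

In each example below we name the longer strings of $e$. All other strings have
length one, and $s_i$ stands for any of those in degree $i$. We also list two sets
$I$ and $T$ of basis vectors. Every element of $\gt n$ kills the basis vectors
outside $I$ and takes values in the span of $T$. So $y$ is an arrow if it kills $T$
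and takes values in the span of the basis vectors outside $I$.

\begin{ex}\label{ex4}
Let $m\ge4$, $r\ge1$ and $r_0,r_1,r_2\ge2$. Take the strings $[0,2]$ and $[2,m]$, with
bases $(a_k)$ and $(b_k)$. They account for $(2,1,2,1,\dots,1)$, so $s_1$ occurs. Here
$I=\{a_0,b_2,s_0,s_2\}$ and $T=\{a_2,b_m,s_0,s_2\}$. The two cycles of arrows
$$
(a_0\mapsto b_{m-1},\ b_2\mapsto a_1),\qquad (b_2\mapsto s_1,\ s_1\mapsto b_m)
$$
give $c(e)\ge2$. If $r\ge2$, there is a third cycle
$a_0\mapsto s_{m-1}\mapsto\cdots\mapsto s_3\mapsto a_2$, and $c(e)\ge3$.
\end{ex}

\begin{ex}\label{ex3}
Let $m=3$, $r_0,r_1\ge3$ and $r_2\ge2$. Take the strings $[0,4]$ and $[1,3]$, with
bases $(a_k)$ and $(b_k)$. They account for $(3,3,2)$. Here
$I=\{a_0,a_1,b_1,s_0,s_1\}$ and $T=\{a_3,a_4,b_3,s_0,s_1\}$. The three cycles
$$
(a_0\mapsto a_2),\qquad(b_1\mapsto b_3),\qquad(a_0\mapsto b_2,\ b_1\mapsto a_3)
$$
give $c(e)\ge3$. If $r_2\ge3$, there is a fourth cycle
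$(a_0\mapsto s_2,\ s_2\mapsto a_4)$, and $c(e)\ge4$.
\end{ex}

\begin{ex}\label{ex2}
Let $m=2$, $r_0\ge4$ and $r_1\ge3$. Take two copies of the string $[0,2]$, with
basis $(a_k)$. They account for $(4,2)$. Here $I=\{a_0,s_0\}$ and $T=\{a_2,s_0\}$. The
cycles $(a_0\mapsto a_1)$ and $(a_0\mapsto s_1,\ s_1\mapsto a_2)$ give two
$2\times2$ matrices $P$ and $P'$, subject only to the condition that $P'$ has rank at
most $r_1-2$. The invariants $\tr P$, $\tr P^2$, $\tr P'$, $\tr PP'$ are independent,
as one sees by taking $P$ diagonal. So $c(e)\ge4$. If $r_1\ge4$, we can add
$\tr P'^2$, and $c(e)\ge5$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed vectors have GIB by Propositions~\ref{rank1}, \ref{equal} and \ref{rank2}.
For the converse, suppose that $e$ is nilpotent and $c(e)$ exceeds the rank. Add to
$e$ an invertible summand with multiplicities $(d,\dots,d)$. This raises the rank
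by $d$. By Lemma~\ref{red}(i) and (\ref{vin}), it raises $c$ by at least $d$.
It is therefore enough to treat unlisted vectors with $r\le2$ when $m\ge4$, with
$r\le3$ when $m=3$, and with $r\le4$ when $m=2$. After a cyclic permutation, such a
vector satisfies the hypotheses of Example~\ref{ex4}, \ref{ex3} or \ref{ex2},
respectively, and the example gives $c(e)>r$.
\end{proof}

\begin{rmk}
It is conjectured in \cite[Section~4]{dGY} that the inner automorphisms of
$\gt{gl}_n$ of rank zero and order $4$ or $5$ have GIB. This follows from two classical
results, which were not used above. If $r=0$ and $m\le5$, the commuting pairs in
$\g_1\times\g_{-1}$ are modules over the preprojective algebra of type
$\mathbf A_{m-1}$. This algebra has only finitely many indecomposable modules
(see \cite[Section~3]{GLS}). Hence $G_{0,e}$ has finitely many orbits in $\g_{-1,e}$.
By Pyasetskii's theorem \cite{Pya}, a connected linear group with finitely many orbits
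in a space has finitely many in the dual space. So $N_e$ contains an open orbit.
\end{rmk}

\section{Two cases in the exceptional types}\label{sec-ex}

The computation in \cite[Section~5]{dGY} decides GIB for the exceptional gradings of
positive rank, apart from two gradings of $\mathbf E_8$ of order $4$:
\begin{itemize}
\item[\sf(I)] $\g_0=\mathbf E_6\oplus\gt{sl}_2\oplus\ff$, \
$\g_1=(\ff^{27}\otimes\ff^2)\oplus\ff^2$;
\item[\sf(II)] $\g_0=\gt{so}_{12}\oplus\gt{sl}_2\oplus\ff$, \
$\g_1=\ff^{32}\oplus(\ff^{12}\otimes\ff^2)$.
\end{itemize}
Both have rank $2$ \cite[Table~21]{RLYG}. The centre of $\g_0$ acts on the two
summands of $\g_1$ with weights $(1,-3)$ in (I) and $(1,-1)$ in (II).

\begin{prop}
Neither of these gradings has GIB.
\end{prop}
\begin{proof}
In (I) let $h\in\gt{sl}_2$ have eigenvalues $\pm2$ on $W=\ff^2$. In (II) let
$h\in\gt{so}_{12}$ be semisimple with eigenvalues $(2,2,0^8,-2,-2)$ on $W=\ff^{12}$.
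Write $\g_i(k)$ for the eigenspaces of $\ad h$. The eigenvalues on $\g_1$ lie in
$\{0,\pm2\}$, and $\dim\g_0(-4)=1$. The space $\g_1(2)$ is $\ff^{27}\oplus\ff$ in (I),
and $\ff^8\oplus(\ff^2\otimes\ff^2)$ in (II), with $\ff^8$ a half-spin module
of $\gt{so}_8$.

Choose $e\in\g_1(2)$ at which the basic invariant of each summand is non-zero. These
invariants are the cubic form and the coordinate in (I), and the quadratic form and
the determinant in (II). The algebra $\g_{0,e}$ is graded by $h$. An element of
negative degree that kills $e$ kills $W(2)$, and so is zero. The centre of $\g_0(0)$
is two-dimensional and scales the two summands independently. Hence $\g_{0,e}(0)$ lies
in $[\g_0(0),\g_0(0)]$. It equals $\gt l=\mathbf F_4$ in (I) and
$\gt l=\gt{so}_7\oplus\gt{sl}_2$ in (II).

It follows that $\g_1(-2)/[\g_0(-4),e]$ is a quotient of $N_e$ on which $\g_{0,e}$
acts through $\gt l$. As an $\gt l$-module, $\g_1(-2)$ is $\ff^{26}\oplus\ff\oplus\ff$
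or $\ff^7\oplus\ff^3\oplus\ff\oplus\ff$, and $[\g_0(-4),e]$ is a trivial line.
The quotient has three independent invariants, of degrees $2,3,1$ in (I) and $2,2,1$
in (II). Thus $c(e)\ge3>2$.
\end{proof}

\end{document}
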